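\documentclass[pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Dissipative preparation of number-conserving topological superconductors in diffusive time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast local, number-conserving dissipation can prepare the Majorana dark states of a two-leg fermionic ladder of length $L$.
These states are known exactly and the dissipative gap is known to close, but an upper bound on the preparation time has been missing.
We prove that if the wires are joined by a weak link, of total rate proportional to $1/L$, every initial state converges to the two-dimensional dark space.
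At fixed filling the dissipative gap is $\Theta(L^{-2})$ and the preparation time is $\Theta(L^2\ln L)$.
The link can be the interwire operator of Iemini \textit{et al.} on an end plaquette, or a noisy pair tunnelling on any set of plaquettes.
No local, number-conserving and purely dissipative protocol with these dark states is faster by more than the logarithm.
With pair tunnelling the dynamics also repairs the Majorana qubit after $k$ local parity-preserving errors, up to an infidelity $O(k/L)$.
\end{abstract}

\maketitle

\section{Introduction}

Majorana zero modes store quantum information in the parity of a superconducting wire, which no local probe can read~\cite{Kitaev,Nayak}.
In cold gases, where fermions are hard to cool, an attractive way of reaching such states is to let an engineered environment pump the system into them~\cite{Diehl08,Kraus08,Verstraete,Diehl11}.
If the environment conserves the number of particles, the parity of a single wire is fixed, and two wires are needed for a qubit.
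The dynamics also becomes interacting and acquires slow modes.

Iemini, Rossini, Fazio, Diehl and Mazza proposed a protocol of this kind for a two-leg ladder~\cite{Source}.
They showed that it has exactly two dark states at each filling, namely the topological ground states of Refs.~\cite{Iemini15,Lang}.
They also bounded the dissipative gap from above by half the gap of a parent Hamiltonian, which closes as $L^{-2}$.
These results do not show that the dark states are reached, and they give no upper bound on the time required.
The question is not a formality. The stability of related number-conserving protocols has been debated~\cite{Nosov,Pokart}, and dissipative state preparation can undergo absorbing-state transitions~\cite{Wampler}.

Later exact results concern the single wire, which is equivalent to a spin chain pumped into a Dicke state.
Caspar \textit{et al.} found that its two-point functions obey closed equations~\cite{Caspar}.
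D\"orstel \textit{et al.} mapped a measurement-based version onto an absorbed random walk of singlets, and obtained its exact gap and an $O(L^2\ln L)$ preparation time~\cite{Doerstel25,Doerstel26}.
These solutions rest on a closure property that the interwire coupling destroys.
For more general gapless targets, scaling arguments and numerical evidence are available~\cite{Feldmeier}.
To our knowledge, no polynomial preparation time has been proved for number-conserving dissipation into the Majorana states of the ladder.

In this article we prove such a bound, with the optimal exponent.
We keep the target states and the intrawire dissipation of Ref.~\cite{Source}, and make the interwire dissipation weak.
We consider two setups:
(i) the interwire operator of Ref.~\cite{Source} acts on an end plaquette;
(ii) a noisy pair tunnelling acts on any set of plaquettes, for instance uniformly.
The second setup conserves the parity of each wire, which allows it to correct errors on the qubit.
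Lyapunov operators are an established tool for dissipative cooling~\cite{Zhan,Doerstel26}.
The new ingredient here is a four-site operator that the wires conserve exactly and the link damps.
It replaces the missing closure by an operator inequality.

Section~\ref{sec:known} collects the facts we need.
Section~\ref{sec:main} defines the protocol and proves its convergence, and Sec.~\ref{sec:opt} shows that the scaling is optimal.
Perturbations are treated in Sec.~\ref{sec:pert}, and Sec.~\ref{sec:conc} concludes.
Throughout, $c$ and $C$ are positive numerical constants that may change from line to line.
They do not depend on the size, the filling or the rates.

\section{Number-conserving dissipative state preparation: known facts}
\label{sec:known}

\subsection{Dark states and parent Hamiltonian}

Consider the master equation $\dot\rho=\LL\rho$, with $\LL=\sum_i\DD[M_i]$.
The dissipator and its adjoint are
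\begin{equation}
\DD[M]\rho=M\rho M^\dagger-\tfrac12\{M^\dagger M,\rho\},\qquad
\DD^*[M]O=M^\dagger OM-\tfrac12\{M^\dagger M,O\}.
\end{equation}
The dark space is the kernel of the parent Hamiltonian $H=\sum_iM_i^\dagger M_i$.
Let $P_0$ project onto it, and let $\xi$ be the smallest nonzero eigenvalue of $H$.
We define the leakage $\epsilon(t)=1-\tr[P_0\rho(t)]$.
The preparation time $\tau$ is the first time at which $\epsilon\le1/4$ for all initial states.
The dissipative gap, or asymptotic decay rate $\lambda_{\rm ADR}$, is the smallest nonzero value of $-\mathrm{Re}\,z$ over the eigenvalues $z$ of $\LL$.

We use three facts.
First, $\lambda_{\rm ADR}\le\xi/2$. Indeed, if $\ket\Psi$ is dark and $H\ket\varphi=\xi\ket\varphi$, then $\ket\Psi\bra\varphi$ decays at the rate $\xi/2$~\cite{Source}.
Second, every term of the expansion in quantum jumps is positive, so that
\begin{equation}
\rho(t)\ge e^{-Ht/2}\rho(0)\,e^{-Ht/2}.
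\label{eq:nojump}
\end{equation}
Third, $P_0\rho(t)P_0$ is stationary and lies within $2\sqrt{\epsilon(t)}$ of $\rho(t)$ in trace norm.
Since the evolution contracts this norm, $\epsilon(t)\to0$ implies that $\rho(t)$ has a limit $\rho_\infty$ in the dark space, with
\begin{equation}
\|\rho(t)-\rho_\infty\|_1\le4\sqrt{\epsilon(t)}.
\label{eq:trace}
\end{equation}

\subsection{Decoupled wires}

We take two open wires of $L\ge5$ sites, with spinless fermions $a_j$ and $b_j$.
We work at fixed particle number $0<N<2L$ and set
\begin{equation}
\nu=\frac N{2L},\qquad \vartheta=\nu(1-\nu)\ge\frac1{4L}.
\end{equation}
For $\alpha=a,b$, let $C^\dagger_{\alpha,j}=\alpha_j^\dagger+\alpha_{j+1}^\dagger$ and $A_{\alpha,j}=\alpha_j-\alpha_{j+1}$.
The intrawire dynamics is~\cite{Diehl11,Source}
\begin{equation}
\LL_0=\gamma\sum_{\alpha=a,b}\sum_{j=1}^{L-1}\DD[L_{\alpha,j}],\qquad L_{\alpha,j}=C^\dagger_{\alpha,j}A_{\alpha,j}.
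\end{equation}
We order the modes as $a_1,\dots,a_L,b_1,\dots,b_L$ and identify Fock states with configurations of $2L$ spins.
Then $L_{\alpha,j}=2\ket t\bra s$ on its bond, where $\ket t,\ket s=(\ket{10}\pm\ket{01})/\sqrt2$.

Let $S_{xy}$ be the swap of two spins, and let $P_{xy}=(1-S_{xy})/2$ be their singlet projector, with $P_{xx}=0$.
On a bond $(x,y)$, a Pauli matrix obeys $\bra t\sigma_x\ket t=0$ and $2\{P_{xy},\sigma_x\}=\sigma_x-\sigma_y$.
The jump operator $L_{xy}$ of that bond therefore satisfies
\begin{equation}
\DD^*[L_{xy}]O=S_{xy}OS_{xy}-O,\qquad \DD^*[L_{xy}]P_{xy}=-4P_{xy},
\label{eq:rules}
\end{equation}
where $O$ is any operator acting on at most one of $x$ and $y$.
The ends of a singlet thus perform random walks, and the singlet is absorbed when they are adjacent.
This is the closure found in Refs.~\cite{Caspar,Doerstel25}.

\subsection{The ladder and its dark states}

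The interwire operator of Ref.~\cite{Source} comes in two versions,
\begin{equation}
L_{I,j}=C^\dagger_{a,j}A_{b,j}+C^\dagger_{b,j}A_{a,j}
\qquad\text{or}\qquad
L_{I,j}=(C^\dagger_{a,j}+C^\dagger_{b,j})(A_{a,j}+A_{b,j}).
\label{eq:LI}
\end{equation}
They differ by $L_{a,j}+L_{b,j}$, and both have norm at most $4$.
The dark states $\ket{\psi_e}$ and $\ket{\psi_o}$ are the normalized equal-amplitude superpositions of all configurations with $N_a$ even and odd, respectively.
They have long-range p-wave order and exponentially localized Majorana-like edge modes~\cite{Source,Iemini15,Lang}.
The logical operator that distinguishes them is $\Sigma=(-1)^{N_a}$.
We also use the dark state $\ket{\psi_+}$, the equal-amplitude superposition of all $N$-particle configurations.

\section{Two weakly linked wires: Convergence}
\label{sec:main}

\subsection{Protocol and main result}

A \textit{quartet} $q$ is a set of two sites of wire $a$ and two sites of wire $b$, not necessarily adjacent.
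On it we define
\begin{equation}
\ket u=\ket{11}_a\ket{00}_b,\quad \ket v=\ket{00}_a\ket{11}_b,\quad
\ket\phi=\frac{\ket u-\ket v}{\sqrt2},\quad Q_q=\ket\phi\bra\phi_q .
\end{equation}
The plaquette $p$ formed by the rungs $j$ and $j+1$ is a particular quartet.
On it we allow two kinds of jump operator $J_p$, which we call \textit{links}.

(i) An \textit{edge link} is $J_p=L_{I,j}/\sqrt8$ with $j=1$ or $j=L-1$, in either version of Eq.~\eqref{eq:LI}.

(ii) A \textit{pair link} is $J_p=Q_p$, on any plaquette.
In terms of fermions, $Q_p=\frac12(T_jT_j^\dagger+T_j^\dagger T_j-T_j-T_j^\dagger)$ with $T_j=a_j^\dagger a_{j+1}^\dagger b_{j+1}b_j$.
This is half the interwire term of the Hamiltonian of Lang and B\"uchler~\cite{Lang}.

The protocol is
\begin{equation}
\LL=\LL_0+\sum_p\kappa_p\DD[J_p],\qquad \kappa_p\ge0,\qquad \kappa=\sum_p\kappa_p .
\label{eq:model}
\end{equation}
Our main result is the following.
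\textit{There is a numerical constant $c_0\le1$ such that, if}
\begin{equation}
0<\kappa\le\kappa_*\equiv c_0\,\vartheta^2\,\frac\gamma L ,
\label{eq:weak}
\end{equation}
\textit{the dark space is spanned by $\ket{\psi_e}$ and $\ket{\psi_o}$, and every $N$-particle initial state obeys}
\begin{equation}
\epsilon(t)\le C\,\vartheta^{-4}L^5\,e^{-\lambda t},\qquad \lambda=\frac{\vartheta\kappa}{1872\,L}.
\label{eq:main}
\end{equation}
\textit{If $\kappa$ is a fixed fraction of $\kappa_*$ and $\nu$ stays bounded away from $0$ and $1$, then}
\begin{equation}
\lambda_{\rm ADR}=\Theta(\gamma L^{-2}),\qquad \tau=\Theta(\gamma^{-1}L^2\ln L).
\label{eq:scaling}
\end{equation}
The spatial profile of the rates $\kappa_p$ is arbitrary, and no constant has been optimized.
This section proves Eq.~\eqref{eq:main}. The matching lower bounds on the time are proved in Sec.~\ref{sec:opt}.

\subsection{Steady states}

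Let $\Pi_p$ project both wire bonds of $p$ onto their triplets $\{\ket{00},\ket t,\ket{11}\}$.
Up to Jordan-Wigner signs, $C^\dagger\ket{00}=A\ket{11}=\sqrt2\ket t$, and all other triplets are annihilated by $C^\dagger$ and by $A$.
Restoring the signs, we find
\begin{equation}
L_{I,j}\Pi_p=\sqrt8\;\Sigma\,(-1)^{N_{<j}}\ket{tt}\bra\phi_p ,
\label{eq:string}
\end{equation}
where $N_{<j}$ counts the particles to the left of the plaquette.
For $j=1$ the string $(-1)^{N_{<j}}$ is absent.
For $j=L-1$ it equals $(-1)^N$ times the parity of the plaquette.

Every link therefore commutes with all operators that act on other spins and commute with $\Sigma$. It also satisfies
\begin{equation}
\|J_p\|^2\le2,\qquad J_p\Pi_p=UK,\qquad K=\ket\chi\bra\phi_p .
\label{eq:link}
\end{equation}
Here $U=\pm\Sigma$ and $\ket\chi=\ket{tt}$ for an edge link, while $U=1$ and $\ket\chi=\ket\phi$ for a pair link.

A state annihilated by all $L_{\alpha,j}$ is symmetric under permutations within each wire.
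Its amplitude on a configuration then depends only on $N_a$.
By Eq.~\eqref{eq:link}, a link annihilates it if and only if $Q_p$ does.
This means that the amplitudes for $N_a$ and $N_a+2$ agree whenever both values are allowed.
As in Ref.~\cite{Source}, the dark space is thus $\mathrm{span}\{\ket{\psi_e},\ket{\psi_o}\}$, and one link is enough to select it.
Mixed steady states outside this space will be excluded by Eq.~\eqref{eq:main}.

\subsection{Comparison inequalities}

The lack of permutation symmetry seen from a plaquette is measured by
\begin{equation}
Y_p=\frac1L\sum_{z\in p}\sum_yP_{zy},
\end{equation}
where $y$ runs over the wire of $z$.
We bound other operators by $Y_p$, following the comparison method for random transpositions~\cite{DSC}.

For any three spins, $S_{xy}=S_{xz}S_{zy}S_{xz}$ gives $\|P_{xy}\psi\|\le2\|P_{xz}\psi\|+\|P_{zy}\psi\|$. Hence
\begin{equation}
P_{xy}\le5(P_{xz}+P_{zy}).
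\label{eq:tri}
\end{equation}
We first take $(x,y)$ to be a bond of $p$ and average over $z$.
We then take $z\in p$ and sum over $(x,y)$.
Together with Eq.~\eqref{eq:link}, this yields
\begin{equation}
1-\Pi_p\le5Y_p,\qquad \sum_{x<y}P_{xy}\le5L^2Y_p,\qquad J_p^\dagger J_p\le2Q_p+20Y_p .
\label{eq:cmp1}
\end{equation}
Here and below, $\sum_{x<y}$ runs over pairs of sites that lie in the same wire.

Given a quartet $q$, let $\pi_q$ be a product of disjoint intrawire swaps that exchanges $p\setminus q$ with $q\setminus p$.
Then $Q_q=\pi_qQ_p\pi_q$.
The projector $E_q=(1-\pi_q)/2$ is at most the sum of the singlet projectors of these swaps.
Moreover, $\|Q_q\psi\|$ and $\|Q_p\psi\|$ differ by at most $2\|E_q\psi\|$, so that
\begin{equation}
Q_q\le2Q_p+8E_q,\qquad Q_p\le2Q_q+8E_q .
\label{eq:cmpq}
\end{equation}
The central object of the proof is the average over all $n_{\rm q}=\binom L2^2$ quartets,
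\begin{equation}
\bar Q=\frac1{n_{\rm q}}\sum_qQ_q .
\end{equation}
A given site belongs to a fraction $2/L$ of the quartets, so the average of $E_q$ is at most $2Y_p$. Therefore
\begin{equation}
\bar Q\le2Q_p+16Y_p,\qquad Q_p\le2\bar Q+16Y_p .
\label{eq:cmp2}
\end{equation}
Finally, we define the rate-weighted averages $X=\sum_p(\kappa_p/\kappa)Q_p$ and $Y=\sum_p(\kappa_p/\kappa)Y_p$.

\subsection{A Lyapunov operator}

\textit{Coherence between the wires} --
The first rule in Eq.~\eqref{eq:rules} holds for $O=Q_q$ on every bond.
If both sites of the bond lie in $q$, both sides vanish, because $Q_q$ is supported on the bond states $\ket{00}$ and $\ket{11}$.
The wires thus only permute the quartets, and
\begin{equation}
\LL_0^*\bar Q=0 .
\label{eq:Qcons}
\end{equation}
A link, on the other hand, damps $\bar Q$ up to an error controlled by $Y_p$.
Appendix~\ref{app:link} proves that, for a numerical constant $C_1$,
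\begin{equation}
\DD^*[J_p]\bar Q\le\frac1L\Big(-\frac\vartheta{36}\,Q_p+\frac{C_1}\vartheta\,Y_p\Big).
\label{eq:damp}
\end{equation}

\textit{Coherence within the wires} --
We now construct an operator whose decay under $\LL_0$ pays for this error.
For a site $z$, and pairs $x<y$ in its wire, let
\begin{equation}
V_z=\sum_{x<y}w_z(x,y)P_{xy},\qquad w_z(x,y)=L-(x-z)_+-(z-y)_+ ,
\end{equation}
where $(r)_+=\max(r,0)$. The weights satisfy $1\le w_z\le L$.
The walk defined by Eq.~\eqref{eq:rules} has symmetric rates.
The coefficient of $P_{xy}$ in $\LL_0^*V_z/\gamma$ is therefore
\begin{equation}
\sum_{(x',y')}\big[w_z(x',y')-w_z(x,y)\big]-4\,\delta_{y,x+1}\,w_z(x,y),
\end{equation}
where $(x',y')$ runs over the pairs obtained by moving one end by one site.
For $y>x+1$ this is a second difference of piecewise linear functions. It equals $-\delta_{xz}-\delta_{yz}$, also at the ends of the wire.
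For $y=x+1$ there are at most two moves, and each raises $w_z$ by at most one, so the coefficient is at most $2-4=-2$.
In both cases it is at most $-\delta_{xz}-\delta_{yz}$. Hence $\LL_0^*V_z\le-\gamma\sum_yP_{zy}$.

Set $V=L^{-3}\sum_p(\kappa_p/\kappa)\sum_{z\in p}V_z$.
In $V$, each $P_{xy}$ has a weight between $2L^{-3}$ and $2L^{-2}$.
The previous bound and Eq.~\eqref{eq:cmp1} give
\begin{equation}
\LL_0^*V\le-\frac\gamma{L^2}\,Y,\qquad V\le10\,Y .
\label{eq:Vdecay}
\end{equation}

A link can increase $V$, but only through the at most $4L$ pairs that meet its plaquette.
For each of them,
\begin{equation}
\DD^*[J_p]P_{xy}\le J_p^\dagger J_p+\tfrac12(J_p^\dagger J_p)^2+\tfrac12P_{xy}\le2J_p^\dagger J_p+\tfrac12P_{xy}.
\end{equation}
Summing with the weights of $V$ and using Eq.~\eqref{eq:cmp1}, we obtain
\begin{equation}
\DD^*[J_p]V\le\frac{C_2}L\,(Q_p+Y_p)
\label{eq:heat}
\end{equation}
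for a numerical constant $C_2\ge1$.

\textit{Combination} --
Define
\begin{equation}
W=\bar Q+\frac\vartheta{72C_2}\,V,\qquad \mu=\frac{\vartheta\kappa}{72L}.
\end{equation}
Equations~\eqref{eq:Qcons}, \eqref{eq:damp}, \eqref{eq:Vdecay} and~\eqref{eq:heat} give
\begin{equation}
\LL^*W\le-\mu X-\Big[\frac{\vartheta\gamma}{72C_2L^2}-\frac\kappa L\Big(\frac{C_1}\vartheta+\frac\vartheta{72}\Big)\Big]Y .
\end{equation}
With $c_0=1/[72C_2(C_1+1)]$, condition~\eqref{eq:weak} makes the bracket at least $\mu$.
By Eqs.~\eqref{eq:cmp2} and~\eqref{eq:Vdecay} we also have $W\le26(X+Y)$. Since $\lambda=\mu/26$, we arrive at
\begin{equation}
\LL^*W\le-\mu(X+Y)\le-\lambda W .
\label{eq:lyap}
\end{equation}

\subsection{Dissipative gap}

We have $0\le W\le3$, and Eq.~\eqref{eq:lyap} gives $\av W_t\le e^{-\lambda t}\av W_0$.
The kernel of $W$ consists of the states that are symmetric in each wire and annihilated by the $Q_q$. It is therefore the dark space.
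It remains to compare $W$ with $1-P_0$.

Start the evolution from an eigenstate of the parent Hamiltonian $H$ with eigenvalue $\xi$.
Equation~\eqref{eq:nojump} gives $\av W_t\ge e^{-\xi t}\av W_0$, and $\av W_0>0$. It follows that $\xi\ge\lambda$.

The operator $W$ depends on the rates only through the ratios $\kappa_p/\kappa$.
We may thus apply this observation at $\kappa=\kappa_*$, where it gives $\xi\ge c\vartheta^3\gamma/L^2$.
At that point, Eqs.~\eqref{eq:cmp1} and~\eqref{eq:cmp2} and the lower bound on the weights of $V$ give
\begin{equation}
H\le C\gamma\Big(\bar Q+\sum_{x<y}P_{xy}\Big)\le C\gamma\,\vartheta^{-1}L^3\,W .
\end{equation}
Consequently,
\begin{equation}
1-P_0\le H/\xi\le C\vartheta^{-4}L^5\,W ,
\label{eq:Wlower}
\end{equation}
which proves Eq.~\eqref{eq:main}.

By Eq.~\eqref{eq:trace}, every state converges to the dark space in trace norm at the rate $\lambda/2$.
Density matrices span all operators, so every nonzero eigenvalue of $\LL$ has real part at most $-\lambda/2$.
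There are no other steady states and no persistent oscillations.
For $\kappa=\kappa_*$ we conclude that
\begin{equation}
\lambda_{\rm ADR}\ge c\,\vartheta^3\gamma L^{-2},\qquad \tau\le C\vartheta^{-3}\gamma^{-1}L^2\ln L .
\end{equation}
The time is polynomial in $L$ for every particle number, including $N$ of order one.

The argument also bounds the gap of the Hamiltonians of Refs.~\cite{Iemini15,Lang}.
Each of them dominates $cH/\gamma$, with an edge link and a pair link respectively, and has the same kernel.
Their gaps are thus at least $c\vartheta^3L^{-2}$.
This confirms from below the $L^{-2}$ law obtained there from numerical data and from exact magnon states.

\subsection{Experimental implementation}

The edge link needs no process beyond those of Ref.~\cite{Source}.
The interwire drive proposed there is applied to a single plaquette, at reduced intensity.
The pair link is Hermitian. It is obtained by modulating the pair-tunnelling interaction of Ref.~\cite{Lang} with white noise, or by measuring $Q_p$ and discarding the result.
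No feedback is required, because all the entropy leaves through the intrawire jumps.

\section{Two weakly linked wires: Optimality}
\label{sec:opt}

Consider any Lindbladian $\sum_i\DD[M_i]$ with the same dark space.
Suppose that each $M_i$ conserves $N$ and acts on $r$ consecutive rungs, and that $\sum_i\|M_i\|^2\le\Gamma L$.
We show that
\begin{equation}
\lambda_{\rm ADR}\le\frac{Cr^4\Gamma}{\vartheta L^2},\qquad \tau\ge\frac{c\,\vartheta L^2}{r^4\Gamma}.
\label{eq:nogo}
\end{equation}
The argument is the familiar single-mode variational bound; see Refs.~\cite{Lang,Masaoka} for related results on frustration-free Hamiltonians.

Let $n_j$ be the occupation of rung $j$, and define
\begin{equation}
F=\sum_jf_jn_j,\qquad f_j=\cos\big[\pi(j-\tfrac12)/L\big].
\end{equation}
The dark states have a flat density profile and $\sum_jf_j=0$, so $P_0FP_0=0$.
The variance of a sum sampled without replacement gives
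\begin{equation}
\|F\psi_+\|^2=\frac{N(2L-N)}{2L(2L-1)}\,L\ge\vartheta L .
\end{equation}
Each $M_i$ commutes with the particle number on its support. Therefore $\|[M_i,F]\|\le4\pi r^2\|M_i\|/L$.
We also have $M_iF\ket{\psi_+}=[M_i,F]\ket{\psi_+}$.

The normalized state $\ket\varphi\propto F\ket{\psi_+}$ is thus orthogonal to the dark space, and its energy is
\begin{equation}
E=\bra\varphi H\ket\varphi\le\frac{16\pi^2r^4\Gamma}{\vartheta L^2}.
\end{equation}
Hence $\lambda_{\rm ADR}\le\xi/2\le E/2$.
Starting from $\ket\varphi$, Eq.~\eqref{eq:nojump} and convexity give $\epsilon(t)\ge\bra\varphi e^{-Ht}\ket\varphi\ge e^{-Et}$.
This proves Eq.~\eqref{eq:nogo}.

At fixed filling, the protocol~\eqref{eq:model} therefore has the best possible gap up to a constant, and the best possible time up to a factor $\ln L$.
Appendix~\ref{app:log} shows that it does need this logarithm, which completes the proof of Eq.~\eqref{eq:scaling}.

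\section{Perturbations}
\label{sec:pert}

\subsection{Interwire jumps in the bulk}

The operators $L_{I,j}$ in the bulk need not be switched off completely.
Suppose that $g\sum_j\DD[L_{I,j}]$ is added to Eq.~\eqref{eq:model}. This leaves the dark space unchanged.
Since $\|W\|\le3$, Eqs.~\eqref{eq:string}, \eqref{eq:cmp1} and~\eqref{eq:cmp2} give
\begin{equation}
\DD^*[L_{I,j}]W\le C\big(L_{I,j}^\dagger L_{I,j}+W\big)\le C(Y_p+W),
\end{equation}
where $p$ is the plaquette of $L_{I,j}$.
By Eq.~\eqref{eq:cmp1}, the sum of $Y_p$ over all plaquettes is at most $20LY$.
The new terms thus add at most $CgL(X+Y)$ to $\LL^*W$.
If $g\le c\,\vartheta\kappa/L^2$, Eq.~\eqref{eq:main} survives with $\lambda$ halved.
The $O(L^2\ln L)$ bound can therefore be reached with all the jump operators of Ref.~\cite{Source} present, by changing only their rates.

\subsection{Local errors}

The first operator in Eq.~\eqref{eq:LI} anticommutes with $\Sigma$, so each of its jumps flips the logical parity.
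Pair links commute with $\Sigma$.
We now show that, when all links are pair links, the dynamics also restores the phase of the qubit.

Let an arbitrary pure dark state suffer $k$ errors.
Each error is a channel whose Kraus operators act on one plaquette and commute with $N$ and $\Sigma$.
Such operators are local in the spin representation as well.
Let the system then relax under Eq.~\eqref{eq:model}, with condition~\eqref{eq:weak}.
We claim that \textit{the final state differs from the original one by an infidelity of at most}
\begin{equation}
\frac{C\,k}{\vartheta^3L}.
\label{eq:qec}
\end{equation}

We first take $\ket{\psi_+}$ as the original state. To follow its phase we use
\begin{equation}
Z=\frac1{L^2}\sum_{x\in a,\,y\in b}P_{xy}.
\end{equation}
Every term of $Z$ and of $W$ annihilates $\ket{\psi_+}$, and the errors affect only the terms that meet one of $4k$ sites.
After the errors, $\av Z_0$ and $\av W_0$ are therefore at most $Ck/L$.

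By Eq.~\eqref{eq:rules}, $\LL_0^*Z=0$.
For a pair that meets the plaquette $p$, and any $0<\eta\le1$,
\begin{equation}
\DD^*[Q_p]P_{xy}\le Q_p-\tfrac12\{Q_p,P_{xy}\}\le\frac2\eta\,Q_p+\eta P_{xy}.
\end{equation}
Apply Eq.~\eqref{eq:tri} with $z$ averaged over the wire of the end that lies in $p$.
This bounds the sum of these $P_{xy}$ by $5LY_p+20LZ$. Hence
\begin{equation}
\LL^*Z\le\frac{C\kappa}L\Big[\frac X\eta+\eta\,(Y+Z)\Big].
\end{equation}
At time $t$ we choose $\eta=\vartheta e^{-\lambda t/2}$, and obtain
\begin{equation}
\frac d{dt}\av Z_t\le C\lambda e^{-\lambda t/2}\av Z_t+\frac{C\mu}{\vartheta^2}\,e^{\lambda t/2}\av{X+Y}_t .
\label{eq:Zdot}
\end{equation}
On the other hand, Eq.~\eqref{eq:lyap} and $\lambda W\le\mu(X+Y)$ imply
\begin{equation}
\frac d{dt}\big(e^{\lambda t/2}\av W_t\big)\le-\frac\mu2\,e^{\lambda t/2}\av{X+Y}_t .
\end{equation}
The time integral of the last term of Eq.~\eqref{eq:Zdot} is thus at most $C\av W_0/\vartheta^2$.
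Gronwall's inequality gives $\av Z_\infty\le Ck/(\vartheta^2L)$.

The dark space is two dimensional and $Z\ket{\psi_+}=0$, so $P_0ZP_0=\zeta\,(P_0-\ket{\psi_+}\bra{\psi_+})$ for some number $\zeta$.
For $x\in a$ and $y\in b$ we have $\Sigma P_{xy}\Sigma=\ket t\bra t$.
Its expectation in $\ket{\psi_+}$ is the probability that exactly one of the two sites is occupied.
Evaluating $Z$ in the dark state $\Sigma\ket{\psi_+}$ therefore gives $\zeta\ge2\vartheta$.
The infidelity of $\ket{\psi_+}$ is $\av Z_\infty/\zeta$, which proves Eq.~\eqref{eq:qec} for this state.

To pass to a general dark state, note that all Kraus and jump operators commute with $\Sigma$.
The whole process then preserves the populations of $\ket{\psi_e}$ and $\ket{\psi_o}$, and multiplies their coherence by a number $\beta$.
A pure state with populations $p_e$ and $p_o$ has infidelity $2p_ep_o(1-\mathrm{Re}\,\beta)$.
For $\ket{\psi_+}$, the difference $|p_e-p_o|$ vanishes for odd $N$, and equals $\binom L{N/2}/\binom{2L}N\le1/L$ for even $N$.
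Its infidelity is thus at least $1-L^{-2}$ times the largest one, and Eq.~\eqref{eq:qec} follows.

\section{Conclusions}
\label{sec:conc}

We have proved that the Majorana dark states of the number-conserving ladder can be prepared from any initial state by local dissipation.
At fixed filling this takes a time $\Theta(L^2\ln L)$, and the dissipative gap is $\Theta(L^{-2})$.
The exponent is optimal among local, number-conserving and purely dissipative protocols.
When the link is a noisy pair tunnelling, the same dynamics corrects any $o(L)$ local parity-preserving errors, with an infidelity that vanishes for long ladders.
This protection is algebraic in $L$, and we have not shown a lifetime that grows with $L$ under continuous noise.

The proof requires a link whose total rate decreases as $1/L$.
A link that damps the mismatch between the wires also creates singlets inside them, and our estimates need diffusion to remove those singlets first.
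The results therefore do not cover the master equation of Ref.~\cite{Source} with equal rates on all plaquettes, whose convergence time remains open.
It also remains to find the sharp dependence on the filling, and to decide whether a Hamiltonian term can beat the diffusive limit.

\appendix

\section{Action of a link on the quartet operator}
\label{app:link}

Here we prove Eq.~\eqref{eq:damp}.
Quartets disjoint from $p$ do not contribute, so we may replace $\bar Q$ by
\begin{equation}
O=\frac1{n_{\rm q}}\sum_{q\cap p\ne\emptyset}Q_q .
\end{equation}
This operator commutes with $\Sigma$. It also commutes with the swaps of the two wire bonds of $p$, and hence with $\Pi_p$.

At most a fraction $8/L$ of the quartets meets $p$.
Two given sites belong to at most a fraction $4/L^2$ of the quartets.
At most a fraction $16/L^2$ therefore meets $p$ and contains a given site outside $p$.
With Eq.~\eqref{eq:cmpq}, these counts give
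\begin{equation}
\|O\|\le\frac8L,\qquad
\frac1{n_{\rm q}}\sum_{q\cap p\ne\emptyset}E_q\le\frac{16}L\,Y_p,\qquad
O\le\frac CL\,(Q_p+Y_p).
\label{eq:Obounds}
\end{equation}
We first treat the operator $K$ of Eq.~\eqref{eq:link}, for which $K^\dagger K=Q_p$, and then the full link.

\textit{One quartet} --
For $q=p$ we have $\DD^*[K]Q_p=(|\av{\phi|\chi}|^2-1)Q_p\le0$.
Otherwise, the sets $I=q\cap p$ and $T=q\setminus p$ are both nonempty.
Write $\ket{u_T}$ and $\ket{v_T}$ for the restrictions of $\ket u$ and $\ket v$ to $T$, and similarly for $I$. Define the projectors
\begin{equation}
G_T=\ket{u_T}\bra{u_T}+\ket{v_T}\bra{v_T},\qquad R_q=Q_pG_T .
\end{equation}

Consider the reduced state of $\ket\chi$ on $I$.
Its diagonal elements on $\ket{u_I}$ and $\ket{v_I}$ are at most $1/2$, because each site is occupied with probability $1/2$.
Its matrix element between these two configurations vanishes.
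For $\ket\chi=\ket\phi$ this is because $\ket u$ and $\ket v$ also differ on $p\setminus I$.
For $\ket\chi=\ket{tt}$ it is because the number of particles in each wire is fixed.
Taking the expectation of $Q_q$ in $\ket\chi_p$, we get
\begin{equation}
K^\dagger Q_qK\le\tfrac14R_q .
\label{eq:gain}
\end{equation}

Next, $\pi_q$ exchanges $p\setminus I$ with $T$ and leaves $I$ untouched.
Since $\av{u_I|v_I}=0$, only the $uu$ and $vv$ terms survive in $\bra\phi_p\,\pi_q\,\ket\phi_p$, and their sum is $G_T/2$.
Therefore
\begin{equation}
Q_pQ_q=Q_p\pi_qQ_p\pi_q=\tfrac12R_q\pi_q=\tfrac12R_q-R_qE_q .
\label{eq:loss}
\end{equation}
Equations~\eqref{eq:gain} and~\eqref{eq:loss} give
\begin{equation}
\DD^*[K]Q_q\le-\tfrac14R_q+\tfrac12\{R_q,E_q\}\le-\tfrac18R_q+2E_q ,
\label{eq:oneq}
\end{equation}
where the last step follows from $(R_q-4E_q)^2\ge0$.

\textit{Sum over quartets} --
The sum of the $G_T$ is diagonal in the configurations outside $p$.
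Let $n_\alpha$ and $h_\alpha=L-2-n_\alpha$ be the numbers of particles and holes of wire $\alpha$ outside $p$.
On the range of $Q_p$ we have $n_a+n_b=N-2$.
By symmetry between the wires, we may assume $n_a\ge n_b$.
We count only quartets for which $T$ has at least two sites, with its $a$ sites full and its $b$ sites empty. Their number is
\begin{equation}
2n_a\binom{h_b}2+2h_b\binom{n_a}2+4n_ah_b+\binom{n_a}2+\binom{h_b}2
=n_ah_b(n_a+h_b+2)+\binom{n_a}2+\binom{h_b}2 .
\label{eq:count}
\end{equation}
There are three cases.

(a) If $3\le N\le2L-3$, then $n_a\ge N/6$, $h_b\ge(2L-N)/6$ and $n_a+h_b+2\ge L$.
The count is at least $\vartheta L^3/9$.

(b) If $N=2$ or $N=2L-2$, one of the last two binomials equals $\binom{L-2}2\ge L^2/9$.
Since $\vartheta\le1/L$, the same bound holds.

(c) If $N=1$ or $N=2L-1$, then $Q_p=0$.

In all cases $\sum_qR_q\ge\frac19\vartheta L^3Q_p$.
Summing Eq.~\eqref{eq:oneq}, and using $n_{\rm q}\le L^4/4$ and Eq.~\eqref{eq:Obounds}, we find
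\begin{equation}
\DD^*[K]O\le\frac1L\Big(-\frac\vartheta{18}\,Q_p+32\,Y_p\Big).
\label{eq:Kbound}
\end{equation}
For a pair link $J_p=K$, and the proof is complete.

\textit{The edge link} --
Take a vector $\psi$ and set $x=\|Q_p\psi\|$, $y=\bra\psi Y_p\ket\psi^{1/2}$ and $\psi'=(1-\Pi_p)\psi$.
Then $\|K\psi\|=x$ and $\|\psi'\|\le\sqrt5\,y$.
Equation~\eqref{eq:Obounds} gives $\|O\psi\|^2\le\|O\|\bra\psi O\ket\psi\le C(x+y)^2/L^2$.
Because $O$ commutes with $\Pi_p$,
\begin{equation}
J_p\psi=UK\psi+J_p\psi',\qquad J_pO\psi=UKO\psi+J_pO\psi'.
\end{equation}
We insert these expressions in
\begin{equation}
\bra\psi\DD^*[J_p]O\ket\psi=\bra{J_p\psi}O\ket{J_p\psi}-\mathrm{Re}\,\av{J_pO\psi|J_p\psi}.
\end{equation}
The terms without $\psi'$ add up to $\bra\psi\DD^*[K]O\ket\psi$, since $U$ is unitary and commutes with $O$.
By the norm bounds just listed, each of the other terms is at most $Cy(x+y)/L$ in modulus.
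The inequality $Cxy\le\vartheta x^2/36+9C^2y^2/\vartheta$ and Eq.~\eqref{eq:Kbound} now yield Eq.~\eqref{eq:damp}.

\section{The logarithmic factor}
\label{app:log}

We apply Wilson's method~\cite{Wilson} to the density wave $F$ of Sec.~\ref{sec:opt}.
By Eq.~\eqref{eq:rules}, $\LL_0^*F=-\omega F$, with $\omega=2\gamma[1-\cos(\pi/L)]$.
The commutator of $F$ with each $L_{\alpha,j}$ and each $J_p$ has norm at most $C/L$.
Under condition~\eqref{eq:weak} we therefore have
\begin{equation}
\LL^*F=-\omega F+D,\qquad \LL^*(F^2)=\{F,\LL^*F\}+\Lambda,\qquad \|D\|\le C\omega,\quad \|\Lambda\|\le C\omega L .
\end{equation}
Here $\Lambda=\sum_i[F,M_i]^\dagger[F,M_i]$, and the $M_i$ are the jump operators including their rates.
The mean $m$ and the variance $\sigma^2$ of $F$ then obey
\begin{equation}
\dot m\ge-\omega m-C\omega,\qquad
\frac{d\sigma^2}{dt}\le-2\omega\sigma^2+2\sigma\|D\|+\|\Lambda\|\le-\omega\sigma^2+C\omega L .
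\end{equation}
Start from a Fock state with the particles packed at the left end.
Then $\sigma(0)=0$ and $m(0)\ge c_\nu L$, where $c_\nu>0$ depends on the filling.
It follows that $m(t)\ge c_\nu Le^{-\omega t}-C$ and $\sigma^2(t)\le CL$.

In a dark state at given $N_a$, the particles are distributed uniformly and independently in the two wires. This gives $\|FP_0\|^2\le L$.
For a purification $\Psi$ of $\rho(t)$,
\begin{equation}
m\,\|P_0\Psi\|\le\|P_0F\Psi\|+\|(F-m)\Psi\|\le C\sqrt L .
\end{equation}
Hence $1-\epsilon(t)\le CL/m(t)^2$ as long as $m(t)>0$.
The leakage stays above $1/2$ until a time $(\ln L-C_\nu)/(2\omega)$, with $C_\nu$ depending only on the filling.
At fixed filling and large $L$, this gives $\tau\ge c\,\gamma^{-1}L^2\ln L$.

\end{document}
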